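\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.6cm,vmargin=2.6cm]{geometry}
\usepackage{natbib}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\1}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\bar d}

\title{One-Way Flow with Decay and the Efficiency of Flower Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the efficient networks in the one-way flow model with decay of Bala and Goyal, for every population above an absolute constant. Unless links are so cheap that the complete network is efficient, every efficient network is either empty or a balanced flower: a union of directed cycles that share one hub and differ in length by at most one. The same population threshold works for all link costs and all convex decay functions. The proof rests on an extremal theorem for networks with a fixed number of links. That theorem also shows that, among large strongly connected digraphs with $n$ vertices and $m\le 2n-2$ arcs, the balanced flower is the unique minimizer of average distance.
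\end{abstract}

\section{Introduction}

Many links work in one direction only. An agent who consults another obtains that agent's information, along with a weakened version of whatever that agent has obtained from others, but passes nothing back. The standard model of this situation is the one-way flow model with decay of \citet{BG}. Each link costs $c$, and access to an agent along a shortest directed path of length $d$ is worth $\delta^d$. We ask which networks maximize total welfare.

In the neighboring models the answer is classical. With two-way flow, an efficient network is complete, a star, or empty \citep{JW,BG}. With one-way flow and no decay, it is a single cycle or empty \citep{BG}. For one-way flow with decay, Bala and Goyal obtained no general characterization, and to our knowledge the question has remained open. The difficulty is that a star now needs $2n-2$ links while a cycle needs only $n$. Every intermediate number of links is a candidate, and each comes with a trade-off between cost and distance.

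\medskip
\noindent\textbf{Flower architectures.}
A flower is a union of directed cycles that have one agent in common. A flower with one petal is a cycle, and a flower with $n-1$ petals is a star. Between these extremes, each additional link buys one more petal and allows the petals to be shorter.

\medskip
\noindent\textbf{Main result.}
We show that the planner needs no other architecture. There is an absolute constant $n_0$ such that, whenever $n\ge n_0$ and $c>\delta-\delta^2$, every efficient network is empty or a flower with petals as equal as possible (Theorem~\ref{thm:main}). The result holds for any convex decay function, and $n_0$ depends on neither the decay nor the cost. In particular, $\delta$ may tend to $0$ or $1$ with $n$ at any rate. We do not settle the finitely many population sizes below $n_0$.

\medskip
\noindent\textbf{Shortest networks.}
Most of the work goes into the problem with a fixed number of links. Among large networks with at most $2n-2$ links in which every agent sends and receives a link, the balanced flower is the unique maximizer of total benefit (Theorem~\ref{thm:fixed}). This determines the minimum average distance of a large sparse digraph of given order and size (Corollary~\ref{cor:wiener}).

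\subsection{Related Literature}

Flowers appear in \citet{BG} as equilibrium networks of the model with decay. \citet{DJ} study when efficient directed networks can be made individually stable. \citet{CM} replace decay by a cutoff, so that all agents within distance $k$ are equally valuable, and show that a flower is efficient for a range of parameters. With a cutoff, the main issue is the diameter. With decay, the whole distribution of distances matters.

The diameter problem goes back to \citet{Gol}, who showed that a strongly connected digraph other than a cycle has diameter at least $2(n-1)/(m-n+1)$; see also \citet{HW}. For average distance, the closest work is \citet{ZB}. They identify flowers as the shortest strongly connected digraphs with between $n$ and $2n-2$ arcs, compute their path length, and use it as a benchmark for empirical networks. We know of no earlier proof that flowers are optimal. Corollary~\ref{cor:wiener} gives one for large $n$, together with uniqueness.

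Counting agents level by level and decomposing a digraph into ears are standard devices. To rule out agents without outgoing links, we let such an agent copy a link held by someone else, and compare the value of the copy with that of the original. Copying arguments of this kind are used by \citet{BG} for equilibria, and by \citet{ACHR} to show that efficient networks are empty or complete when benefits count walks. Our proofs are self-contained.

\section{One-Way Flow with Decay}

A network $G$ is a directed graph on $n$ agents, without loops or repeated links. Opposite links are allowed. We write $m$ for the number of links and $d(u,v)$ for the length of a shortest directed path from $u$ to $v$, with $d(u,v)=\infty$ if there is none. A \emph{sink} is an agent with no outgoing link, and a \emph{source} is an agent with no incoming link.

A \emph{benefit function} is a positive, strictly decreasing, convex function $b$ on $\{1,2,\dots\}$. We set $b(\infty)=0$. The leading example is $b(d)=\delta^d$ with $0<\delta<1$, and another is $b(d)=1/d$. Each link costs $c>0$. Total benefit and welfare are
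\[
B(G)=\sum_{u\ne v}b(d(u,v)),\qquad W(G)=B(G)-cm .
\]
A network is \emph{efficient} if it maximizes $W$. Reversing all links leaves welfare unchanged.

We write $x_+=\max(x,0)$ and $x\wedge y=\min(x,y)$, with $(\rho-\infty)_+=0$. For integers $\rho\ge1$, let
\[
S_\rho(G)=\sum_{u,v}\bigl(\rho-d(u,v)\bigr)_+ ,
\]
where the sum includes $u=v$. These quantities control every benefit function, because for finite $d$
\begin{equation}\label{eq:mix}
b(d)=\lim_{t\to\infty}b(t)+\sum_{\rho\ge2}\bigl(b(\rho-1)-2b(\rho)+b(\rho+1)\bigr)(\rho-d)_+ .
\end{equation}
The coefficients are nonnegative, and infinitely many are positive since $b$ is strictly decreasing.

\section{Efficient Architecture}

\begin{definition}[Flower network]
A \emph{flower} with $\mu$ petals is a union of $\mu$ directed cycles that cover all agents, share one agent (the hub), and are otherwise disjoint. The \emph{size} of a petal is its number of agents other than the hub. The flower is \emph{balanced} if the sizes differ by at most one. We denote the balanced flower by $F_{n,\mu}$. It has $n-1+\mu$ links.
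\end{definition}

\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ such that the following holds for all $n\ge n_0$, all benefit functions $b$, and all $c>0$.
\begin{enumerate}
\item If $c<b(1)-b(2)$, the complete network is the unique efficient network.
\item If $c=b(1)-b(2)$, the efficient networks are those of diameter at most two.
\item If $c>b(1)-b(2)$, every efficient network is empty or a balanced flower.
\end{enumerate}
\end{theorem}

The first two parts are elementary. The third rests on the following result.

\begin{theorem}\label{thm:fixed}
There is an absolute constant $n_1$ with the following property. Let $G$ have $n\ge n_1$ agents, $m\le 2n-2$ links, and no sinks or sources, and let $\mu=m-n+1$. Then $S_\rho(G)\le S_\rho(F_{n,\mu})$ for every $\rho$. If $G$ is not a balanced flower, the inequality is strict for all sufficiently large $\rho$, and $B(G)<B(F_{n,\mu})$ for every benefit function.
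\end{theorem}

The assertion about $B$ follows from those about $S_\rho$ by \eqref{eq:mix}. Taking $\rho$ large, or $b(d)=1/d$, gives the next statement.

\begin{corollary}\label{cor:wiener}
Let $n\ge n_1$ and $n\le m\le 2n-2$. Among strongly connected digraphs with $n$ vertices and $m$ arcs, $F_{n,m-n+1}$ is the unique minimizer of $\sum_{u\neq v} d(u,v)$ and the unique maximizer of $\sum_{u\ne v}1/d(u,v)$.
\end{corollary}

Theorem~\ref{thm:main} reduces the planner's problem to the choice of one integer. For $b(d)=\delta^d$, put $g(L)=\delta+\dots+\delta^L$. A flower with petal sizes $L_1,\dots,L_\mu$ has welfare
\[
\Bigl(\sum_i g(L_i)\Bigr)^2+\sum_i g(L_i)\bigl(L_i+1-g(L_i)\bigr)-c(n-1+\mu).
\]
For an illustration, fix $\delta$, let $c=\kappa n$, and let $n$ grow. Up to $O(n)$, the welfare of $F_{n,\mu}$ is convex in $\mu$ between consecutive points $(n-1)/L$. At such a point it is $n^2[(g(L)/L)^2-\kappa(1+1/L)]$. With $\delta=0.9$, the limiting petal size is one for $\kappa<0.158$, two for $0.158<\kappa<0.420$, and three for $0.420<\kappa<0.496$, to three decimals. For larger $\kappa$ the empty network is efficient.

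\section{Proof of Theorem \ref{thm:fixed}}

In a flower, all branching takes place at one agent. If the branching is spread out, some agents gain because they are close to a branch point, while others lose because they are far from one. We bound the gains and the losses in terms of the same distances, and show that the losses are larger.

Fix $\rho$ and write $f(t)=(\rho-t)_+$. Let $M=m-n=\mu-1$. An agent with $k$ outgoing links carries $k-1$ \emph{forks}, and an agent with $k$ incoming links carries $k-1$ \emph{merges}. Thus $G$ has exactly $M$ forks and $M$ merges. We denote forks by $y,h$ and merges by $a$. Distances to or from a fork or merge refer to the agent who carries it. Let $\gamma(u)$ be the length of a shortest cycle through $u$, possibly $\infty$.

\begin{lemma}\label{lem:levels}
The number of agents at distance $t$ from $u$ is at most
\[
\1[t<\gamma(u)]+\#\{h: d(u,h)<t\}.
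\]
In particular, it is at most $\mu$.
\end{lemma}

\begin{proof}
The number of links leaving the agents at distance $t$ equals the number of these agents plus the number of forks they carry. If $t+1=\gamma(u)$, one of these links returns to $u$. The claim follows by induction on $t$.
\end{proof}

If $G$ is not strongly connected, then $S_\rho(G)<S_\rho(F_{n,\mu})$ for all large $\rho$. The next lemma disposes of the other simple cases.

\begin{lemma}\label{lem:easy}
The conclusion of Theorem~\ref{thm:fixed} holds if $G$ is a flower. For $n\ge5$, it also holds if $M\in\{0,1,n-2\}$.
\end{lemma}

\begin{proof}
See Appendix~\ref{app:easy}.
\end{proof}

From now on $2\le M\le n-3$. Write
\[
n-1=\mu\theta+r,\qquad 1\le r\le\mu,\qquad R=\theta+1 .
\]
Then $\theta\ge1$, and $F=F_{n,\mu}$ has $r$ petals of size $R$ and $\mu-r$ of size $\theta$. We use the truncated distance $\dd=d\wedge R$.

\subsection{A bound for each agent}

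For integers $i$, put $p_i=f(R+i)$ and $e_i=p_i-p_{i+1}$. By convexity, $e_i$ is nonnegative and nonincreasing. For $0\le j\le R$, define
\[
C(j)=p_0-p_j,\qquad T(j)=\sum_{t=j+1}^{j+\theta}f(t),\qquad \Phi(j)=MT(j)+rp_j .
\]
Let $k_t=T(t)-T(t+1)=p_{t-\theta}-p_t$ for $0\le t\le\theta$. This sequence is also nonnegative and nonincreasing. Comparing slopes of the convex sequence $p$ gives
\begin{equation}\label{eq:slope}
p_j-p_{t+1}\le \frac{t-j+1}{\theta}\,k_t\qquad(0\le j\le t\le\theta).
\end{equation}
The loss from a delay of $s\le R$ steps will be measured by
\[
\Theta(s)=\sum_{j=1}^s\bigl(T(j)-T(R)\bigr)=\sum_{t=1}^{\theta}(s\wedge t)k_t,
\qquad
\Psi(s)=\sum_{j=1}^s(p_j-p_R).
\]
Finally, set
\[
f^*=\sum_{t=0}^{\theta}f(t),\qquad
\Pi=\sum_{j=1}^RC(j),\qquad
\omega=\Phi(R)+\Pi,\qquad
P=\sum_{j=1}^\theta\bigl(\Phi(j)-\omega\bigr).
\]

In $F$, an agent at distance $j$ from the hub contributes $f^*+\Phi(j)$ to $S_\rho$. She contributes a further $C(j)$ if her petal has size $R$. Summing over agents gives
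\begin{equation}\label{eq:flower}
S_\rho(F)=nf^*+\Phi(0)+(n-1)\omega+\mu P .
\end{equation}

We now seek a similar formula as an upper bound in $G$. Define
\[
K(\gamma,\pi)=\sum_{0\le t<\gamma}(f(t)-\pi)_+-\sum_{0\le t<R}(f(t)-\pi).
\]
This function is convex in $\pi$ and nondecreasing in $\gamma$. Let $\tilde\gamma(u)$ be the minimum of $\dd(u,h)+i$ over all forks $h$ and all walks of length $i\ge1$ from $h$ to $u$, or $\infty$ if there is no such walk. For forks $y,h$, put
\[
\chi_{y,h}(u)=\sum_{t=\dd(u,y)}^{\dd(u,h)-1}\bigl(p_{\dd(u,y)}-p_{t+1}\bigr).
\]
This is zero unless $u$ is closer to $y$ than to $h$.

\begin{lemma}\label{lem:agent}
For every agent $u$,
\[
\sum_v f(d(u,v))\le f^*+\frac1M\sum_y\Bigl[\Phi(\dd(u,y))+K\bigl(\tilde\gamma(u),p_{\dd(u,y)}\bigr)+\sum_h\chi_{y,h}(u)\Bigr].
\]
\end{lemma}

\begin{proof}
Write $j_h=\dd(u,h)$ and $\pi=\frac1M\sum_y p_{j_y}\ge0$. Since $f\le\pi+(f-\pi)_+$, Lemma~\ref{lem:levels} gives
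\begin{equation}\label{eq:price}
\sum_v f(d(u,v))\le n\pi+\sum_{0\le t<\gamma(u)}(f(t)-\pi)_++\sum_h\sum_{t>d(u,h)}(f(t)-\pi)_+ .
\end{equation}

We claim that $\gamma(u)$ may be replaced by $\tilde\gamma(u)$ if every $d(u,h)$ is replaced by $j_h$. This is clear if $\tilde\gamma(u)=\infty$. Otherwise let $h$ and $i$ attain $\tilde\gamma(u)$, and put $z=d(u,h)$. Then $\gamma(u)\le z+i$. The sum over $t<z+i$ and the sum over $t>z$ together count every $t$ once, and count $t=z+1,\dots,z+i-1$ a second time. Their total is therefore nonincreasing in $z$, including at $z=\infty$, so we may lower $z$ to $j_h$. Lowering the other distances also increases the bound. This proves the claim.

Next,
\[
\sum_{t>j_h}(f(t)-\pi)_+\le T(j_h)-\theta\pi+J_h,
\qquad
J_h=\sum_{i\ge j_h}(p_i-\pi)_++\sum_{i<j_h}(\pi-p_i)_+ .
\]
Since $n-R-M\theta=r$, the left side of \eqref{eq:price} is at most
\[
f^*+K(\tilde\gamma(u),\pi)+\frac1M\sum_y\Phi(j_y)+\sum_hJ_h .
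\]
We apply convexity to $K$. It remains to show that $\sum_hJ_h\le\frac1M\sum_{y,h}\chi_{y,h}(u)$.

Choose $h$ and $y$ independently and uniformly, and put $U=\rho-R-j_h$ and $U'=\rho-R-j_y$. Then $\pi=\E U_+$. Let $\pi'=\E(-U)_+$, and let $\eta$ be the fractional part of $\pi$. Direct summation gives
\[
J_h=\tfrac12U_+(U_++1)-\pi U+\sum_{q\ge1}(\pi-q)_+,
\qquad
\sum_{q\ge1}(\pi-q)_+=\tfrac12\pi(\pi-1)+\tfrac12\eta(1-\eta).
\]
With $\Delta=(U'_+-U_+)_+$, we also have $\chi_{y,h}(u)=\frac12\Delta(\Delta+1)+U'_+(-U)_+$. Hence
\[
\E J_h=\tfrac12\operatorname{Var}U_++\pi\pi'+\tfrac12\eta(1-\eta),
\qquad
\E\chi_{y,h}(u)=\tfrac12\operatorname{Var}U_++\pi\pi'+\tfrac12\E\Delta .
\]
Now $\E\Delta=\sum_{q\ge1}\alpha_q(1-\alpha_q)$, where $\alpha_q=\Pr(U\ge q)$. This is the variance of a sum of independent Bernoulli variables with total mean $\pi$. An integer-valued variable with mean $\pi$ has variance at least $\eta(1-\eta)$, which completes the proof.
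\end{proof}

\subsection{Summing over agents}

A \emph{triple} consists of a merge $a$ and an unordered pair $\{y,h\}$ of distinct forks. Its \emph{type} $(s,s')$ lists the numbers $\dd(a,y)$ and $\dd(a,h)$ in the order $s\le s'$. All error terms will be charged to triples. Define
\[
I(s,s')=\{(j,t): s<j\le t\le\theta,\ t-j<s'-s\},
\]
\[
O_1=\{(j,t):j>3\theta/4\},\qquad O_2=\{(j,t):t-j\ge j+\theta/4\}.
\]
The three kinds of error are
\begin{align*}
X(s,s')&=\sum_{(j,t)\in I(s,s')}(p_j-p_{t+1}),\\
Y(s,s')&=\sum_{0\le j\le t\le\theta}\bigl(\1[j<s\text{ or }t-j<s'-s]+\1[j<s']\bigr)(p_j-p_{t+1}),\\
E(s,s')&=\max_{O\in\{O_1,O_2\}}\ \sum_{(j,t)\in I(s,s')\setminus O}C(j).
\end{align*}
We also use $I$ and $E$ when $s'<s$. Note that $I$ is empty and $E=0$ whenever $s'\le s$.

\begin{lemma}\label{lem:pairs}
We have
\[
\sum_u\sum_{y,h}\chi_{y,h}(u)\le\sum_{\text{triples}}\Bigl(X(s,s')+\frac1MY(s,s')\Bigr).
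\]
\end{lemma}

\begin{proof}
Fix $y,h$ and $0\le j\le t\le\theta$, and put $\tau=t-j$. Let
\[
L_i=\{u:d(u,y)=i,\ d(u,h)>i+\tau\}.
\]
The term $p_j-p_{t+1}$ occurs $|L_j|$ times in $\sum_u\chi_{y,h}(u)$. Every agent in $L_{i+1}$ has a link to $L_i$, namely the first link of a shortest path to $y$. Counting incoming links shows that $|L_j|$ is at most one plus the number of merges in $L_0\cup\dots\cup L_{j-1}$.

The added one can be dropped if some merge $a$ satisfies $d(a,y)\le j$ and $d(a,h)\le d(a,y)+\tau$. Indeed, if $L_0$ is empty then so is every $L_i$. Otherwise, a shortest path from $a$ to $y$ enters some $L_i$ with $i<j$ through a link whose tail is not in $L_{i+1}$. Since there are $M$ merges, it follows that
\begin{align*}
|L_j|\le{}&\#\{a:d(a,y)<j,\ d(a,h)>d(a,y)+\tau\}\\
&+\frac1M\#\{a:d(a,y)>j\text{ or }d(a,h)>d(a,y)+\tau\}.
\end{align*}
These conditions are unchanged when $d$ is replaced by $\dd$. Summing over $(j,t)$ and over both orders of $y,h$ yields $X$ from the first line and $Y/M$ from the second.
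\end{proof}

To sum the other terms in Lemma~\ref{lem:agent}, fix a fork $y$. Each agent designates one \emph{main} outgoing link and one \emph{main} incoming link, as follows.
\begin{enumerate}
\item An agent other than $y$ who can reach $y$ takes the first link of a shortest path to $y$ as her main outgoing link.
\item If $y$ lies on a cycle, her main outgoing link starts a shortest such cycle. Following main outgoing links then traces a shortest cycle through $y$, and we declare its links to be main incoming links as well.
\item All other choices are arbitrary.
\end{enumerate}
At each agent, join the main incoming link to the main outgoing link. This partitions the links into cycles and $M$ trails, which we call \emph{ears}. Each agent is interior to exactly one cycle or ear. Identifying non-main links with forks and merges, each ear runs from a fork to a merge, and every fork and every merge is used once.

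Now cut at $y$. If $y$ lies on a cycle of $G$, we obtain a \emph{segment} from $y$ to $y$. Otherwise, the ear through $y$ splits into two segments, and the merge at its end cannot reach $y$. We call the other ears segments too. In both cases there are $\mu$ segments. Agents on the remaining cycles cannot reach $y$. For $u\ne y$, put
\[
v(u)=\Phi(\dd(u,y))+K\bigl(\tilde\gamma(u),p_{\dd(u,y)}\bigr)-\omega .
\]

\begin{lemma}\label{lem:ear}
If $\dd(u,y)=R$, then $v(u)\le0$. For a segment from $h$ to $x$, with $s=\dd(x,y)$ and $s'=\dd(x,h)$,
\[
\sum_{u\text{ interior}}v(u)\le P-\Bigl(M-1-\frac2\theta\Bigr)\Theta(s)-r\Psi(s)+E(s,s').
\]
\end{lemma}

\begin{proof}
See Appendix~\ref{app:ear}.
\end{proof}

Let $E_y$ be the sum of the terms $E(s,s')$ over the segments for $y$.

\begin{proposition}\label{prop:master}
We have
\begin{align*}
M\bigl(S_\rho(F)-S_\rho(G)\bigr)\ge{}&\sum_{a,y}\Bigl[\Bigl(M-1-\frac2\theta\Bigr)\Theta(\dd(a,y))+r\Psi(\dd(a,y))\Bigr]\\
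&-\sum_{\text{triples}}\Bigl(X+\frac YM\Bigr)-\sum_yE_y .
\end{align*}
\end{proposition}

\begin{proof}
Sum Lemma~\ref{lem:agent} over $u$, and bound the $\chi$ terms by Lemma~\ref{lem:pairs}. For a fixed fork $y$, the agent $u=y$ contributes at most $\Phi(0)$, because $K(\gamma,p_0)\le0$. The other agents contribute $(n-1)\omega+\sum_{u\neq y}v(u)$. One segment comes from the cut and ends at $y$, so it has $s=0$. The other $M$ segments end at the $M$ merges. Apply Lemma~\ref{lem:ear} and compare with \eqref{eq:flower}.
\end{proof}

Let $Z$ be the number of pairs $(a,y)$ carried by different agents. If $Z=0$, then $G$ consists of a flower and possibly some disjoint cycles, and every term on the right side of Proposition~\ref{prop:master} vanishes. Hence $S_\rho(G)\le S_\rho(F)$. Strictness follows from Lemma~\ref{lem:easy} or from the failure of strong connectivity. We may therefore assume $Z>0$.

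\subsection{Completing the proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:fixed}}]
~\\
\noindent\textbf{Case 1: Long petals.}
We show that there is an absolute constant $\theta_0$ such that the conclusion holds whenever $\theta\ge\theta_0$.

\smallskip\noindent\emph{Step A: Charging the errors.}
Consider a segment for $y$ that runs from a fork $h$ to a merge $a$. Its error is zero unless $\dd(a,y)<\dd(a,h)$. In that case we charge it to the triple $(a,\{y,h\})$. Only the nearer fork can charge a triple in this way, so each triple is charged at most once.

If $y$ lies on no cycle, the segment ending at $y$ has a further error of at most $E(0,R)$. In this case some merge $a$ cannot reach $y$. Since $G$ has no sources, $y$ can be reached from a cycle, and that cycle carries a fork $h$. Then $a$ cannot reach $h$ either. We charge the error to $(a,\{y,h\})$. This triple has type $(R,R)$, so its own $X$ and $E$ vanish. It is charged only once, because $h$ lies on a cycle.

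\smallskip\noindent\emph{Step B: The charge of one triple.}
For each $t$, the set $I(s,s')$ contains at most $s'\wedge t$ pairs $(j,t)$. By \eqref{eq:slope}, such a pair contributes at most $(t+1)k_t/\theta$ to $X+E$, because $p_j-p_{t+1}+C(j)=p_0-p_{t+1}$. It contributes at most $(t+1-j)k_t/\theta$ if it belongs to the set $O$ that attains the maximum in $E$. Thus
\begin{equation}\label{eq:XE}
X+E\le\frac1\theta\sum_{t=1}^\theta k_t\bigl[(t+1)(s'\wedge t)-\sigma_t\bigr],
\qquad
\sigma_t=\sum_{j:\,(j,t)\in I(s,s')\cap O}j .
\end{equation}
For type $(R,R)$ we have $\sigma_t=0$, and the right side of \eqref{eq:XE} also bounds $E(0,R)$.

We next bound $Y$. For fixed $t\ge1$, the condition $j<s$ contributes at most $(t+1)(s\wedge(t+1))k_t/\theta$. The conditions $t-j<s'-s$ and $j<s'$ together contribute at most $(t+2)(s'\wedge(t+1))k_t/\theta$. The total is at most $(t+5)(s\wedge t+s'\wedge t)k_t/\theta$. The terms with $t=0$ vanish if $s'=0$, and otherwise sum to at most $2e_0\le2\Theta(s')/\theta$. Since $M\ge2$, the total charge of the triple, including $X$ and $Y/M$, is at most
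\begin{equation}\label{eq:charge}
\frac1\theta\sum_{t=1}^\theta k_t\Bigl[\tfrac32t(s'\wedge t)+\tfrac12t(s\wedge t)-\sigma_t\Bigr]+O(1/\theta)\bigl(\Theta(s)+\Theta(s')\bigr).
\end{equation}

\smallskip\noindent\emph{Step C: A uniform margin.}
Fix $N\le\theta$ and let $w(s)=\sum_{t=1}^N s\wedge t$. We claim that, for an absolute $\varepsilon>0$ and all large $\theta$,
\begin{equation}\label{eq:margin}
\sum_{t=1}^N\Bigl[\tfrac32t(s'\wedge t)+\tfrac12t(s\wedge t)-\sigma_t\Bigr]\le(1-2\varepsilon)\,\theta\,\bigl(w(s)+w(s')\bigr).
\end{equation}
The mean of $t\in\{1,\dots,N\}$ under the weights $s\wedge t$ is nondecreasing in $s\geq1$, because $(s'\wedge t)/(s\wedge t)$ is nondecreasing in $t$. This mean is therefore at most $(2N+1)/3$. So the left side of \eqref{eq:margin} is at most
\[
(N+\tfrac12)\bigl(w(s')+\tfrac13w(s)\bigr)-\sum_{t\le N}\sigma_t .
\]
This proves the claim if $N\le0.99\theta$. It also proves it if $s\ge0.01\theta$, since then $w(s)\ge0.01\,w(s')$. Suppose now that $N>0.99\theta$ and $s<0.01\theta$.

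If $s'\le0.9\theta$, then $s'\le xN$ with $x=0.91$. The mean of $t$ under the weights $s'\wedge t$ is then at most
\[
\Bigl(\frac{3-x^2}{6-3x}+o(1)\Bigr)N<0.665N .
\]
The claim follows because $\frac32\cdot0.665<1$.

If $s'>0.9\theta$, then $I(s,s')\cap O_1$ contains all pairs with $0.8\theta\le j\le0.85\theta$ and $0.9\theta\le t\le0.95\theta$. Likewise, $I(s,s')\cap O_2$ contains all pairs with $0.1\theta\le j\le0.2\theta$ and $0.5\theta\le t-j\le0.6\theta$. For either choice of $O$, the sum $\sum_{t\le N}\sigma_t$ is at least a positive constant times $\theta^3$. Since $w(s)+w(s')\le2\theta^2$, the claim follows again.

The sequence $k_t$ is nonnegative and nonincreasing. By summation by parts, \eqref{eq:charge} and \eqref{eq:margin} bound the charge of each triple by $(1-\varepsilon)(\Theta(s)+\Theta(s'))$ for large $\theta$. Each pair $(a,y)$ belongs to $M-1$ triples. Proposition~\ref{prop:master} now gives
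\[
M\bigl(S_\rho(F)-S_\rho(G)\bigr)\ge\Bigl(\varepsilon(M-1)-\frac2\theta\Bigr)\sum_{a,y}\Theta(\dd(a,y)).
\]
For a suitable $\theta_0$, this is nonnegative for all $\rho$. It is positive for $\rho\ge3$, since $Z>0$ and $\Theta(1)\geq k_1>0$.

\medskip
\noindent\textbf{Case 2: Short petals.}
Suppose $\theta<\theta_0$. Then $M\ge(n-1)/\theta_0-1$, so we may assume that $M$ exceeds any given absolute constant. Each term $Y$ or $E$ is $O(e_0)$.

At most $MZ$ triples have $s'>0$, and $Y(0,0)=0$. So the terms $Y/M$ sum to $O(Ze_0)$.

An ear has zero error if its two ends are at the same agent. We claim that, for each $y$, at most $4Z/M$ ears have their ends at different agents. Suppose one such ear starts at an agent with more than $M/2$ merges and ends at an agent with more than $M/2$ forks. Then $Z>M^2/4$, and the claim is trivial. Otherwise, the fork or the merge of each such ear belongs to at least $M/2$ of the pairs counted by $Z$. Different ears have different forks and different merges, so the claim follows. In addition, at most $Z$ forks lie on no cycle, since each of them cannot be reached from some merge. Hence $\sum_yE_y=O(Ze_0)$.

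\smallskip\noindent\emph{Subcase $\theta\ge2$.}
For each $t$, the values $t-j+1$ in $I(s,s')$ are $1,\dots,q$ for some $q\le s'\wedge t$. By \eqref{eq:slope},
\[
X(s,s')\le\frac{\theta+1}{2\theta}\Theta(s')\le\frac34\Theta(s').
\]
Therefore
\[
M\bigl(S_\rho(F)-S_\rho(G)\bigr)\ge\Bigl(\frac{M-1}4-1\Bigr)\sum_{a,y}\Theta(\dd(a,y))-O(Ze_0).
\]
The sum is at least $Z\Theta(1)\ge Ze_0$. For large $M$, the right side is thus nonnegative for all $\rho$ and positive for large $\rho$.

\smallskip\noindent\emph{Subcase $\theta=1$.}
Here $\Theta(s)=e_0$ and $\Psi(s)=e_1$ for $s\ge1$. Also $X\le e_1$, and $X=0$ if $s'=0$. So there is an absolute constant $A$ such that
\[
M\bigl(S_\rho(F)-S_\rho(G)\bigr)\ge Z\bigl[(M-A)e_0-(M-1-r)e_1\bigr].
\]
The pair $(e_0,e_1)$ equals $(0,0)$ for $\rho\le2$, $(1,0)$ for $\rho=3$, and $(1,1)$ for $\rho\ge4$. This settles $\rho\le3$, and it settles $\rho\ge4$ with strict inequality if $r\ge A$.

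Suppose $r<A$. We have $Z\ge M$: either the forks are not all at one agent, so that each merge contributes to $Z$, or they are, and some merge lies elsewhere. Hence $S_3(F)-S_3(G)\ge M-A$. For $\rho\ge4$, we have $(\rho-d)_+\le(3-d)_++\rho-3$, with equality for $d\le3$ and a difference of one for $d=4$. The flower has diameter at most four and has $r(r-1)$ ordered pairs at distance four. Thus
\[
S_\rho(F)-S_\rho(G)\ge M-A-r(r-1)>0
\]
for large $M$. This completes the proof.
\end{proof}

\section{Efficiency}

To apply Theorem~\ref{thm:fixed}, we must show that a nonempty efficient network has no sinks or sources. Write $b_1=b(1)$ and $b_2=b(2)$. Every network satisfies
\begin{equation}\label{eq:dense}
W(G)\le n(n-1)b_2+m(b_1-b_2-c),
\end{equation}
with equality exactly when its diameter is at most two. The star has welfare $2(n-1)(c_*-c)$, where $c_*=b_1+\frac12(n-2)b_2$.

\begin{proposition}\label{prop:sinks}
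Let $n\ge4$ and $c>b_1-b_2$, and let $G$ be a nonempty efficient network. Then $G$ has no isolated agent and at most one sink. A sink has exactly one incoming link, and the sponsor of that link has another outgoing link. The reversed statements hold for sources.
\end{proposition}

\begin{proof}
Comparison with the empty network and the star gives
\begin{equation}\label{eq:bench}
W(G)\ge\max\{0,\,2(n-1)(c_*-c)\}\ge2(c_*-c).
\end{equation}
Let $t$ be a sink with $q$ incoming links, and let $\beta$ be the total benefit of the pairs ending at $t$. Then $\beta\le qb_1+(n-1-q)b_2$. For $x\ne t$, put
\[
H(x)=\sum_{z\ne t}b(d(x,z)+1).
\]
A link from $t$ to $x$ would give $t$ the benefit $H(x)$. By efficiency, $H(x)\le c$.

An existing link $u\to x$ gives $u$ at most $H(x)$ from agents other than $t$. It gives strictly less if it lies on a cycle, because $H(x)$ then includes a positive term for $z=u$. Classifying shortest paths by their first link, we obtain
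\begin{equation}\label{eq:copy}
W(G)\le\beta-cq-\sum_{u\to x,\ x\ne t}\bigl(c-H(x)\bigr),
\end{equation}
with strict inequality if $G$ has a cycle.

If $q=0$, then $\beta=0$. So $W(G)=0$, the network is acyclic, and $H(x)=c$ for every link $u\to x$. Some link ends at a sink $x$, for which $H(x)=b_1$. Thus $c=b_1<c_*$, contradicting \eqref{eq:bench}. Hence no agent is isolated.

If $q\ge2$, then $\beta-cq\le2(b_1-c)+(n-3)b_2<2(c_*-c)$. This again contradicts \eqref{eq:bench}.

So $t$ has a single incoming link $u\to t$, and $\beta\le2c_*-b_1$. Suppose some link ends at an agent $x\ne t$ who has no outgoing link except possibly to $t$. Then $H(x)=b_1$, and \eqref{eq:copy} gives $W(G)\le2(c_*-c)$. By \eqref{eq:bench}, equality holds and $c=c_*$. Equality in the bound on $\beta$ means that all $n-2$ agents other than $u$ and $t$ link to $u$, so $x=u$. But then \eqref{eq:copy} contains at least two terms $c-H(u)=c_*-b_1>0$, and equality is impossible.

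It follows that there is no other sink, and that $u$ has another outgoing link unless $u$ is a source. If $u$ is a source whose only link goes to $t$, then $\beta=b_1=H(u)\le c$. Now \eqref{eq:copy} forces $W(G)=0$ and $c=b_1<c_*$, a contradiction. The statements about sources follow by reversing all links.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Take $n_0=\max(n_1,5)+2$. Parts 1 and 2 follow from \eqref{eq:dense}. Let $c>b_1-b_2$, and let $G$ be nonempty and efficient. If $m\ge2n-2$, then \eqref{eq:dense} and comparison with the star show that $m=2n-2$ and that $G$ has diameter two. By Lemma~\ref{lem:easy}, $G$ is the star. If $m<2n-2$ and $G$ has no sink or source, it is a balanced flower by Theorem~\ref{thm:fixed}.

It remains to exclude the case where $G$ has a sink or a source. Delete these one or two agents. By Proposition~\ref{prop:sinks}, the remaining network $G'$ has no sink or source. Say it has $n'$ agents and $m'$ links. Let $F'$ be the balanced flower with $n'$ agents and $\min(m',2n'-2)$ links. By Theorem~\ref{thm:fixed} or \eqref{eq:dense}, $W(F')\ge W(G')$.

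Attach the deleted agents to the hub of $F'$, each by one link in its original direction. By Lemma~\ref{lem:levels} and its reversal, $G'$ has at most $m'-n'+1$ agents at each positive distance from, or to, a given agent. The hub of $F'$ fills these distance levels in order. So the benefit of the pairs involving a deleted agent does not fall, and the new network is efficient.

Write its welfare as $W(F')+\sigma$. Then $\sigma>0$, since otherwise $F'$ together with isolated agents would be efficient, contrary to Proposition~\ref{prop:sinks}. Now add the reverse of each attaching link. This doubles both the cost of these links and the benefit of the pairs involving a deleted agent. Welfare becomes $W(F')+2\sigma$, a contradiction.
\end{proof}

\section{The Role of the Assumptions}

Each of the following examples shows that one hypothesis of Theorem~\ref{thm:fixed} cannot simply be dropped.

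\begin{example}[Small populations]
Consider the five-agent network formed by the paths $x\to u\to y$, $x\to v\to y$, $y\to w\to x$ and $y\to x$. It has $7$, $9$ and $4$ ordered pairs at distances one, two and three, exactly as $F_{5,3}$ does. So uniqueness fails for $n=5$.
\end{example}

\begin{example}[Convexity]
Take three agents, and join each ordered pair of them by a path with $2j$ new interior agents. This network has $n=12j+3$ agents, $n+3$ links, and diameter $6j+1$. In a flower with the same number of links, the two largest of the four petals have total size at least $6j+2$. If the benefit is one up to distance $6j+1$ and zero beyond, every such flower is therefore strictly worse.
\end{example}

\begin{example}[Sinks and sources]
Let about half of the agents link to a hub, let the hub link to the rest, and add one arbitrary link. This network has $n$ links and about $n^2/4$ pairs at distance two, while the cycle has only $n$ such pairs. For small $\delta$, it has greater total benefit than the cycle.
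\end{example}

\section{Conclusion}

In a large population with one-way flow and convex decay, efficiency calls for a single hub. Once links are too expensive for the complete network, the planner either forms no links or arranges all agents in nearly equal cycles through that hub. The cost and the decay determine only the number of cycles.

The constant $n_0$ can be computed from the proof, but we have not tried to make it small. We expect that, for every $n$, some efficient network is complete, empty, or a balanced flower. This remains unproved for $n<n_0$.

\appendix
\section{Proof of Lemma \ref{lem:easy}}\label{app:easy}

\noindent\emph{Flowers.}
Suppose two petals have sizes $L\ge L'+2$, and move one agent from the larger to the smaller. For agents in other petals, this replaces an agent at distance $L$ from the hub by one at distance $L'+1$, and likewise for distances to the hub.

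The two petals and the hub contain $\nu=L+L'+1$ agents. The number of ordered pairs among them at distance $t$ is
\[
\nu+2t-1\quad(1\le t\le L'),\qquad \nu+L'\quad(L'<t\le L),\qquad 2(\nu-t)\quad(L<t<\nu).
\]
The move raises this number for $L'<t<L$, lowers it for $t=L$, and changes nothing else. Hence it weakly raises every $S_\rho$, and does so strictly for large $\rho$.

\smallskip\noindent\emph{The case $M=0$.}
The network is a union of disjoint cycles. Each agent has at most one agent at each distance, so the single cycle is optimal. Any other such network fails to be strongly connected.

\smallskip\noindent\emph{The case $M=1$.}
Let $y$ be the fork and $a$ the merge. Then $y$ lies on a cycle, since otherwise a cycle from which $y$ can be reached would carry a second fork. Take a shortest cycle $Q$ through $y$, with $L+1$ agents, and let $U$ be the set of the other $L'$ agents. The second link of $y$ cannot be a chord of $Q$, so $L'\ge1$. We compare $G$ with the flower whose petals have sizes $L$ and $L'$.

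Distances within $Q$ are those along $Q$. A path from $Q$ to $U$ leaves $Q$ at $y$, and the finite distances from $y$ to the agents of $U$ are distinct and positive. So the agents of $Q$ contribute no more than in the flower.

Let $u\in U$. If $a\notin Q$, then $u$ cannot reach $Q$ and has at most one agent at each distance, so she contributes no more than any agent of the second petal. Suppose $a\in Q$. The finite distances from $u$ to $U\cup\{a\}$ are distinct, because they are attained along a single walk. The other agents of $Q$ are at distances $d(u,a)+1,\dots,d(u,a)+L$. As $u$ varies over $U$, the finite values $d(u,a)$ are distinct and positive. So the agents of $U$ also contribute no more than in the flower.

For strictness, suppose $G$ is strongly connected and is not a flower. Then $U$ is the interior of a path from $y$ to an agent $a\ne y$ of $Q$. If $L'\ge2$, the distance from the second agent of this interior to the first exceeds $L'$, so the comparison is strict for large $\rho$. If $L'=1$, the comparison flower is unbalanced, since $n\ge5$.

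\smallskip\noindent\emph{The case $M=n-2$.}
The star has diameter two and is therefore optimal. It suffices to show that it is the only network of diameter two with $2n-2$ links. In such a network, some agent has exactly one outgoing link. Its head $h$ must have at least $n-2\ge3$ outgoing links. The other $n-1$ agents then have at most $n$ outgoing links in total. So each has at most two, and at least $n-2$ of them have exactly one. Each of the latter must link to $h$, and $h$ must link to everyone except possibly that agent. As there are at least two such agents, $h$ links to everyone. All other agents then have exactly one link, and the network is the star. \qed

\section{Proof of Lemma \ref{lem:ear}}\label{app:ear}

For $0\le j\le R$ and integers $q\geq -R$, the definition of $K$ gives
\begin{equation}\label{eq:K}
K(R+q,p_j)=\sum_{i=0}^{q-1}(p_i-p_j)_+\quad(q\ge0),
\qquad
K(R+q,p_j)\le qC(j)\quad(q<0).
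\end{equation}
By convexity, $p_i-p_j\le C(j-i)$ for $0\le i<j$. Hence $K(\infty,p_R)\le\Pi$, which proves that $v(u)\le0$ when $\dd(u,y)=R$.

Let $\hat C(s)=\sum_{j=1}^sC(j)$. We will show that, for $0\le s\le\theta$,
\begin{equation}\label{eq:seg}
\sum_{u\text{ interior}}v(u)\le P-M\Theta(s)-r\Psi(s)+s\Pi+(\theta-s)\hat C(s)+E(s,s').
\end{equation}
We will use the identity
\[
\sum_{j=1}^s(\Phi(j)-\omega)=M\Theta(s)+r\Psi(s)-s\Pi .
\]
If $s=\theta$, every interior agent has $\dd(u,y)=R$, and the right side of \eqref{eq:seg} equals $E(s,s')\ge0$. The case $s=R$ of the lemma reduces to this one, since $\Theta(R)=\Theta(\theta)$, $\Psi(R)=\Psi(\theta)$, and $E(\theta,s')=0$.

Suppose $s<\theta$. Read backwards, the interior agents are at distances $j=s+1,\dots,\lambda$ from $y$, for some $\lambda\ge s$. The agent $u_j$ at distance $j$ is reached from $h$ by a walk of length $\lambda+1-j$. For $j\le\theta$, put $z_j=(s'-s)_+\wedge(R-j)$. Then $\dd(u_j,h)\le j+z_j$, so
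\[
\tilde\gamma(u_j)\le\lambda+1+z_j\quad(j\le\theta),
\qquad
\tilde\gamma(u_j)\le R+\lambda+1-j\quad(j\ge R).
\]
The pairs $(j,t)\in I(s,s')$ are exactly those with $s<j\leq\theta$ and $0\le t-j<z_j$.

\smallskip\noindent\emph{Case 1: $\lambda=\theta+\ell$ with $\ell\ge0$.}
For $j\le\theta$, \eqref{eq:K} gives
\[
K(\tilde\gamma(u_j),p_j)\le\sum_{i=0}^{\ell-1}(p_i-p_j)_++(z_j\wedge j)\,C(j).
\]
The last terms sum to at most $E(s,s')$, because they involve no pair of $O_2$.

The $\ell$ agents with $j\ge R$ can be indexed by $i=0,\dots,\ell-1$ so that the $i$th has $v\le\sum_{q=0}^{i}(p_q-p_R)_+-\Pi$. For each $i\le\theta$, convexity gives
\[
\sum_{j=1}^\theta(p_i-p_j)_++\sum_{q=0}^{i}(p_q-p_R)_+\le\sum_{q=1}^{\theta-i}C(q)+\sum_{q=R-i}^{R}C(q)=\Pi .
\]
For $i>\theta$, the first sum vanishes and the second is at most $\Pi$. So the terms that depend on $\ell$ have a nonpositive total. Therefore
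\[
\sum v(u)\le\sum_{j=s+1}^\theta(\Phi(j)-\omega)+E(s,s'),
\]
which implies \eqref{eq:seg}.

\smallskip\noindent\emph{Case 2: $\lambda=\theta-\ell$ with $1\le \ell\le\theta-s$.}
Now \eqref{eq:K} gives
\[
K(\tilde\gamma(u_j),p_j)\le\bigl(z_j\wedge(j+\ell)\bigr)C(j)-\ell C(j).
\]
The first terms sum to at most $E(s,s')$. Indeed, they involve no pair of $O_2$ if $\ell\le\theta/4$, and no pair of $O_1$ if $\ell>\theta/4$. Hence
\[
\sum v(u)\le P-M\Theta(s)-r\Psi(s)+s\Pi+E(s,s')+\Gamma,
\]
where
\[
\Gamma=\ell\Pi-\ell\sum_{j=s+1}^\lambda C(j)-\sum_{j=\lambda+1}^\theta\bigl(\Phi(j)-\Phi(R)\bigr).
\]
The first two terms of $\Gamma$ total at most $\ell\hat C(s)+\ell(\ell+1)C(\theta)+\ell e_\theta$. Since $k_t\ge k_\theta=C(\theta)$, the last sum is at least $\frac M2\ell(\ell+1)C(\theta)+r\ell e_\theta$. As $M\ge2$ and $r\ge1$, we get $\Gamma\le\ell\hat C(s)\le(\theta-s)\hat C(s)$. This proves \eqref{eq:seg}.

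\smallskip
It remains to show that $s\Pi+(\theta-s)\hat C(s)\le(1+2/\theta)\Theta(s)$. Convexity gives $k_t\ge C(t)+(\theta-t)e_0$ and $C(t)\le te_0$. Thus
\[
s\Pi+(\theta-s)\hat C(s)=sC(R)+\sum_{t=1}^\theta(s\wedge t)C(t)+\sum_{t=1}^s(\theta-t)C(t)\le sC(R)+\Theta(s).
\]
Finally, $C(R)\le\frac R\theta C(\theta)$ and $\Theta(s)\ge C(\theta)\sum_{t=1}^\theta(s\wedge t)\ge\frac12sR\,C(\theta)$. Hence $sC(R)\le\frac2\theta\Theta(s)$, as required. \qed

\end{document}
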